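\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Joinings and characteristic subsystems]{Joinings, common extensions and characteristic subsystems of W*-dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the classes of W*-dynamical systems for which every system has a subsystem in the class that carries all its joinings with members of the class. They are exactly the classes closed under generation and under modular subsystems. The group, the states and the common base are arbitrary, and ergodicity is not assumed. This extends Duvenhage's theorem on compact subsystems. The proof shows that every joining is a limit of imbeddings into one common extension. A modular joining is realized exactly after it is given weight $1/4$ in a mixture with the relatively independent joining, and $1/4$ is optimal, even for matrix algebras. We also prove that weakly mixing systems are disjoint from distal systems, while a largest distal subsystem need not exist.
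\end{abstract}

\maketitle

\section{Introduction}

Since Furstenberg's paper \cite{F}, properties of measure preserving systems have often been described by naming the systems from which they are disjoint. Duvenhage \cite{D} obtained descriptions of this kind for W*-dynamical systems, using joinings over a common subsystem. His Theorem 5.6 concerns an abelian group and a compact modular subsystem $\mathbf R$ of a system $\mathbf A$. It says that $\mathbf A$ is disjoint over $\mathbf R$ from all compact systems containing $\mathbf R$ precisely when $\mathbf R$ is the largest compact subsystem of $\mathbf A$. His Theorem 4.3 is the same statement for identity systems.

Bannon, Cameron and Mukherjee \cite{BCM, BCM2} extended the compact case to separable locally compact groups, for ergodic systems and for joinings which are invariant under the modular groups. Jamneshan and Spaas \cite{JS} treated tracial systems over a nontrivial base. Assuming quasi-regularity, they showed that the weakly mixing extensions are those disjoint from the compact ones. These proofs all use special features of compactness.

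The first aim of this paper is to find all classes for which such a theorem holds. Fix any system $\mathbf F$ and a class $\mathcal C$ of extensions of $\mathbf F$. Our main result, Theorem 4.2, states that every extension has a modular subsystem in $\mathcal C$ through which all its joinings with members of $\mathcal C$ pass, if and only if $\mathcal C$ is closed under generation and under modular subsystems. Duvenhage's characterization then holds for $\mathcal C$ (Theorem 4.3). We make no assumption on the group, the states, the joinings or ergodicity. Compact systems, and compact extensions of an arbitrary base, are a special case (Theorem 5.3).

In classical ergodic theory the sufficiency of the closure conditions is known \cite{dlR}. It rests on the lemma of Glasner, Thouvenot and Weiss \cite{GTW} and Lema\'nczyk, Parreau and Thouvenot \cite{LPT}, whose proof begins with the fact that a joining is itself a system containing the two given ones. In the noncommutative case this fact is false. A joining is a completely positive map $\Phi$, and Haagerup and Musat \cite{HM} showed that such a map need not be factorizable in the sense of \cite{AD}, that is, need not come from modular imbeddings into a larger algebra.

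Our second aim is to overcome this obstacle. Theorem 3.3 shows that every $\Phi$ is a pointwise weak limit of imbeddings into a single larger system. If $\Phi$ intertwines the modular groups, and $E_F$ is the conditional expectation onto the base, then
\[
\tfrac14\Phi+\tfrac34E_F
\]
is factorizable, equivariantly and over the base. By Theorem 3.4 the constant $1/4$ cannot be increased, even for unital quantum channels on $M_n(\mathbb C)$. For comparison, Watrous \cite{W} showed that on $M_n(\mathbb C)$ the weight $1/(n^2-1)$ gives a mixture of unitary conjugations. We know of no earlier bound for factorizability which is independent of the dimension. The proof combines the operator valued Fock space construction of Shlyakhtenko \cite{Sh} (see \cite{KW} for its modular theory) with the M\"obius transformation from Harris's proof of the Russo--Dye theorem \cite{H}.

Section 2 fixes the framework. Common extensions are constructed in Section 3, and the main theorem is proved in Section 4. Section 5 treats compact subsystems. In Section 6 we ask how much survives for distal systems and for relative weak mixing. Furstenberg's disjointness of weakly mixing and distal systems remains true. However, the distal analogue of Duvenhage's theorem is false, and so is the characterization in \cite{JS} when quasi-regularity is dropped.

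\section{Definitions, notation and background}

We work in the setting of \cite{D}. The group $G$ is arbitrary and carries no topology, and no separability is assumed. Inner products are linear in the second variable, and $(A)_1$ is the closed unit ball of $A$.

\begin{definition}
A \emph{system} $\mathbf A=(A,\mu,\alpha)$ is a von Neumann algebra $A$ with a faithful normal state $\mu$ and an action $\alpha$ of $G$ by $\mu$-preserving $*$-automorphisms. An \emph{imbedding} of one system into another is a normal unital $*$-homomorphism which preserves the states and intertwines the actions. Its range is a \emph{subsystem}. A subsystem is \emph{modular} if it is invariant under the modular group of the larger system.
\end{definition}

We also write $\mathbf B=(B,\nu,\beta)$, and $\lambda$ for the state of $\mathbf F$. For auxiliary systems the state is called $\varphi$ and the action $\alpha$. We let $A$ act on its GNS space $H_\mu$, with cyclic vector $\Omega_\mu$, modular objects $J_\mu,\Delta_\mu,\sigma^\mu$, and norm $\|a\|_\mu=\|a\Omega_\mu\|$. The subscripts are usually dropped. The unitaries $U_g:a\Omega\mapsto\alpha_g(a)\Omega$ commute with $J$ and $\Delta$. We put $j_\mu(a)=Ja^*J$, and make $H_\mu$ a right $A$-module by $va=j_\mu(a)v$. The \emph{centralizer} is the fixed point algebra of $\sigma^\mu$. The state is a trace on it.

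By Takesaki's theorem \cite[Theorem IX.4.2]{T}, a subsystem $\mathbf R$ is modular exactly when there is a state preserving normal conditional expectation $E_R$ onto $R$. In that case $E_R$ commutes with $\alpha$ and $\sigma^\mu$, and $\sigma^\mu$ and $J$ restrict to the corresponding objects of $\mathbf R$.

\begin{definition}
An \emph{extension} of $\mathbf F$ is a system containing $\mathbf F$ as a modular subsystem. A \emph{subsystem over} $\mathbf F$ is a subsystem containing $F$. It is again an extension of $\mathbf F$. If $\mathbf A$ and $\mathbf B$ are extensions of $\mathbf F$, a \emph{channel over} $\mathbf F$ is a normal unital completely positive map $\Phi:B\to A$ such that
\[
\mu\circ\Phi=\nu,\qquad \alpha_g\circ\Phi=\Phi\circ\beta_g,\qquad \Phi|_F=\mathrm{id}_F .
\]
It is \emph{modular} if $\sigma^\mu_s\circ\Phi=\Phi\circ\sigma^\nu_s$ for all $s\in\mathbb R$. An \emph{imbedding over} $\mathbf F$ is an imbedding which is the identity on $F$.
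\end{definition}

A channel over $\mathbf F$ is $F$-bimodular, since $F$ lies in its multiplicative domain. It follows that $E_F\circ\Phi=E_F$. Also $\|\Phi(b)\|_\mu\le\|b\|_\nu$. The maps $\sigma^\mu_s\circ\Phi\circ\sigma^\nu_{-s}$ are channels over $\mathbf F$, and so are their averages
\[
\Phi_\varepsilon=\frac1{\varepsilon\sqrt\pi}\int_{\mathbb R}e^{-s^2/\varepsilon^2}\,\sigma^\mu_s\circ\Phi\circ\sigma^\nu_{-s}\,ds\qquad(\varepsilon>0).
\]
We have $\|\Phi_\varepsilon(b)-\Phi(b)\|_\mu\to0$ as $\varepsilon\to0$, and $\Phi_\varepsilon=\Phi$ if $\Phi$ is modular.

Let $\tilde{\mathbf B}$ be the commutant $B'$, with the state and action carried over by $j_\nu$. A \emph{joining over} $\mathbf F$, as defined in \cite{D}, is an invariant state $\omega$ on $A\odot B'$ which restricts to the given states and satisfies $\omega(f\otimes j_\nu(f'))=\langle\Omega_\lambda,fj_\lambda(f')\Omega_\lambda\rangle$ for $f,f'\in F$. The next lemma is essentially in \cite{BCM2} and \cite{DS}.

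\begin{lemma}
The formula $\omega(a\otimes j_\nu(b))=\langle\Omega_\mu,a\,j_\mu(\Phi(b))\Omega_\mu\rangle$ gives a bijection between joinings over $\mathbf F$ and channels $\Phi:B\to A$ over $\mathbf F$. The relatively independent joining corresponds to $\Phi=E_F$.
\end{lemma}

\begin{proof}
For a channel $\Phi$, the map $j_\mu\Phi j_\nu:B'\to A'$ is completely positive, so $\omega$ is a state. The other properties are immediate. Given $\omega$, with GNS representation $\pi_\omega$, let $V$ be the isometry $a\Omega_\mu\mapsto\pi_\omega(a\otimes1)\Omega_\omega$. Then $V^*\pi_\omega(1\otimes j_\nu(b))V$ lies in $A'$, so it equals $j_\mu(\Phi(b))$ for a unital completely positive map $\Phi$. This is the only map satisfying the formula. It preserves the states, hence is normal, and it is equivariant because $\omega$ is invariant. The condition on $F$ says that $E_F\Phi(f')=f'$. As $\|\Phi(f')\|_\mu\le\|f'\|_\nu$, this forces $\Phi(f')=f'$. For $\Phi=E_F$ the value of $\omega$ is unchanged when $a$ and $b$ are replaced by their expectations onto $F$, which is the defining property of the relatively independent joining.
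\end{proof}

We say that $\mathbf A$ is \emph{disjoint from} $\mathbf B$ \emph{over} $\mathbf F$ if there is only one joining over $\mathbf F$. Equivalently, every channel $B\to A$ over $\mathbf F$ has its range in $F$. We omit ``over $\mathbf F$'' when $F=\mathbb C$. The joinings considered in \cite{BCM, BCM2} are the modular channels.

Two standard constructions will be used. First, a channel $\Phi:B\to A$ has a \emph{correspondence} $(K,\xi)$. This is a Hilbert space with commuting normal left $B$- and right $A$-actions and a cyclic vector $\xi$, such that
\[
\langle b\xi a,b'\xi a'\rangle=\langle\Omega_\mu a,\Phi(b^*b')\Omega_\mu a'\rangle .
\]
The group acts unitarily on $K$ by $b\xi a\mapsto\beta_g(b)\xi\alpha_g(a)$.

Second, any family of extensions $\mathbf A_i$ of a system $\mathbf R$ has an amalgamated free product $*_{\mathbf R}\mathbf A_i$; see \cite{VDN, U}. It is generated by the $\mathbf A_i$, and each is a modular subsystem. A \emph{reduced word} is a product of elements of the spaces $A_i\cap\ker E_R$ in which consecutive indices differ. Such a word is annihilated by $E_R$, and also by $E_{A_i}$ if it has a letter with index other than $i$. State preserving automorphisms of the $A_i$ which agree on $R$ and preserve it extend to the free product. In particular $G$ acts on it.

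\section{Joinings and common extensions}

Throughout this section all systems are extensions of a fixed system $\mathbf F$. Our goal is to obtain a channel from imbeddings. We first implement a channel by an operator, and then replace the operator by a unitary.

\begin{lemma}
Let $\Theta:N\to N$ be a channel over $\mathbf F$, and let $\varepsilon,\delta>0$. There are an extension $\mathbf N_1$ of $\mathbf N$ and a $G$-fixed element $c\in N_1$ commuting with $F$, such that $\|c\|\le1+\delta$, $\varphi(c)=0$ and
\begin{align}
E_N(cxc^*)&=\Theta_\varepsilon(x),\label{c1}\\
E_F(pxq)&=\varphi(pq)E_F(x)\label{c2}
\end{align}
for all $x\in N$ and $p,q\in C^*(1,c)$. If $\Theta$ is modular and $\delta=1$, then $c$ can be taken in the centralizer of $\mathbf N_1$.
\end{lemma}

\begin{proof}
We divide the proof into four parts.

(i) For a vector $\eta$ in an $N$-$N$ correspondence, let $L_\eta:\Omega y\mapsto\eta y$ and $R_\eta:x\Omega\mapsto x\eta$, whenever these are bounded on $H_\varphi$. Let $(K,\xi)$ be the correspondence of $\Theta$, and $\bar K$ its conjugate, with $x\bar\eta y=\overline{y^*\eta x^*}$. For $\eta=\xi$ and $\eta=\bar\xi$, both $L_\eta$ and $R_\eta$ are isometries. If $T$ is the contraction $x\Omega\mapsto\Theta(x)\Omega$, the definitions give
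\[
L_\xi^*xL_\xi=\Theta(x),\qquad L_\xi^*R_\xi=T,\qquad R_{\bar\xi}^*L_{\bar\xi}=JTJ .
\]
Put $\Theta'(x)=L_{\bar\xi}^*xL_{\bar\xi}\in N$. Then $\Theta'(x)\Omega=JT^*Jx\Omega$. The contraction $T$ fixes $\overline{F\Omega}$ pointwise, hence so does $T^*$. Therefore $\Theta'$ is a channel over $\mathbf F$. Since $\Theta$ preserves adjoints, $TJ\Delta^{1/2}\subset J\Delta^{1/2}T$, that is,
\begin{equation}
JTJ\Delta^{1/2}\subset\Delta^{1/2}T.\label{tom}
\end{equation}

(ii) We construct a correspondence $\mathcal H=\mathcal H_1\oplus\mathcal H_2$ with a compatible action of $G$, fixed vectors $\zeta_i\in\mathcal H_i$, and a family of pairs $(\theta_1,\theta_2)$ with $\theta_i\in\mathcal H_i$ and $R_{\theta_i}$ bounded. The vectors $\theta_i$ will generate $\mathcal H_i$ as a bimodule, and we will have
\begin{gather}
L_{\zeta_1}^*xL_{\zeta_1}=\Theta_\varepsilon(x),\qquad L_{\zeta_2}^*xL_{\zeta_2}=\delta^2\Theta'_\varepsilon(x),\label{cov}\\
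L_{\zeta_1}^*R_{\theta_1}=R_{\theta_2}^*L_{\zeta_2}.\label{comm}
\end{gather}

If $\Theta$ is modular and $\delta=1$, take $\mathcal H_1=K$, $\mathcal H_2=\bar K$, $\zeta_1=\theta_1=\xi$ and $\zeta_2=\theta_2=\bar\xi$. Here $T$ commutes with $\Delta^{is}$. So $\Theta'$ is modular, and \eqref{tom} gives $JTJ=T$, which is \eqref{comm}.

In general take $\mathcal H_1=L^2(\mathbb R,K)$ and $\mathcal H_2=L^2(\mathbb R,\bar K)$. Let $G$ act pointwise, and put
\[
(x\eta y)(s)=\sigma_{-s}(x)\eta(s)\sigma_{-s}(y).
\]
For $a,b\in\mathbb R$ consider the entire functions
\[
h(z)=(\pi\varepsilon^2)^{-1/4}e^{-z^2/(2\varepsilon^2)+ibz},\qquad k_a(z)=e^{-(z-a)^2}.
\]
For real $s$ we have $|h(s+i/2)|=e^{1/(8\varepsilon^2)-b/2}|h(s)|$. Fix $b$ so that this constant is $\delta$. With $a$ ranging over $\mathbb R$, set
\begin{align*}
\zeta_1(s)&=h(s)\xi,&\zeta_2(s)&=\overline{h(s+i/2)}\,\bar\xi,\\
\theta_1(s)&=k_a(s)\xi,&\theta_2(s)&=\overline{k_a(s-i/2)}\,\bar\xi .
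\end{align*}
Then $(L_{\zeta_1}v)(s)=h(s)L_\xi\Delta^{-is}v$ and $(R_{\theta_1}v)(s)=k_a(s)R_\xi\Delta^{-is}v$, with similar formulas for the index $2$. This gives \eqref{cov}.

To prove \eqref{comm}, let $v,v'$ lie in a spectral subspace of $\log\Delta$ for a bounded interval. The function $m(z)=\langle\Delta^{-i\bar z}v,T\Delta^{-iz}v'\rangle$ is entire and bounded on horizontal strips. By \eqref{tom},
\[
m(s-i/2)=\langle v,\Delta^{is}JTJ\Delta^{-is}v'\rangle .
\]
So with $n(z)=\overline{h(\bar z)}k_a(z)m(z)$ we have
\[
\langle v,L_{\zeta_1}^*R_{\theta_1}v'\rangle=\int n(s)\,ds,\qquad
\langle v,R_{\theta_2}^*L_{\zeta_2}v'\rangle=\int n(s-i/2)\,ds .
\]
The two integrals agree by Cauchy's theorem.

The translates of a Gaussian are total in $L^2(\mathbb R)$. Hence the closed bimodule generated by the vectors $\theta_1$ contains $s\mapsto1_I(s)\sigma_{s_0-s}(x)\xi\sigma_{s_0-s}(y)$ for all bounded intervals $I$, all $s_0\in\mathbb R$ and all $x,y\in N$. Partitioning $I$ into short intervals, we see that it contains $s\mapsto 1_I(s)x\xi y$. It is therefore $\mathcal H_1$. The same argument applies to $\mathcal H_2$, since the Fourier transform of $s\mapsto\overline{k_0(s-i/2)}$ has no zeros.

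(iii) Form the Fock space $H_\varphi\oplus\bigoplus_{n\ge1}\mathcal H^{\otimes_Nn}$, using the relative tensor product \cite[Section IX.3]{T}, and let $P_0$ be the projection onto $H_\varphi$. Let $\ell(\zeta)\eta=\zeta\otimes\eta$ and $r(\theta)\eta=\eta\otimes\theta$ be the creation operators. On $H_\varphi$ they are $L_\zeta$ and $R_\theta$. The operators $\ell(\zeta)$ commute with the right action of $N$, and the $r(\theta)$ with the left action. Moreover
\begin{gather*}
\ell(\zeta)^*x\ell(\zeta')=L_\zeta^*xL_{\zeta'}\in N,\\
[\ell(\zeta),r(\theta)]=0,\qquad[\ell(\zeta)^*,r(\theta)]=L_\zeta^*R_\theta P_0 .
\end{gather*}
Put
\[
c=\ell(\zeta_1)^*+\ell(\zeta_2),\qquad c'=r(\theta_1)+r(\theta_2)^* .
\]
Then $[c,c']=0$ by \eqref{comm}, and $[c^*,c']=0$ because $\mathcal H_1\perp\mathcal H_2$. Let $N_1$ be the von Neumann algebra generated by $c$ and the left action of $N$. Its commutant contains the right action of $N$ and every $c'$. So $\overline{N_1'\Omega}$ contains $H_\varphi$. If it contains all tensors of length at most $n$, then it contains $\eta\otimes\theta_iy$ for $\eta$ of length $n$ and $y\in N$. Since $\eta x\otimes\theta_iy=\eta\otimes x\theta_iy$ and the $\theta_i$ generate $\mathcal H$, it contains all tensors of length $n+1$. Thus $\Omega$ is separating for $N_1$, and $\varphi=\langle\Omega,\cdot\,\Omega\rangle$ is faithful.

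Compression by $P_0$ is a state preserving normal conditional expectation $E_N:N_1\to N$. The action of $G$ on the Fock space implements $\alpha$ on $N$ and fixes $c$ and $\Omega$. Hence $\mathbf N_1$ is an extension of $\mathbf N$.

(iv) Put $\ell_1=\ell(\zeta_1)$ and $\ell_2=\delta^{-1}\ell(\zeta_2)$. By \eqref{cov}, $\ell_i^*x\ell_j=\delta_{ij}\Psi_i(x)$, where the $\Psi_i$ are channels over $\mathbf F$ and $\Psi_1=\Theta_\varepsilon$. This gives $\|c\|\le1+\delta$ and \eqref{c1}. Clearly $\varphi(c)=0$. Expanding the product shows that $(f\ell_i-\ell_if)^*(f\ell_i-\ell_if)=0$ for $f\in F$, so $c$ commutes with $F$.

Every polynomial in the $\ell_i$ and $\ell_i^*$ is a linear combination of monomials $\ell_I\ell_{I'}^*$, where $\ell_I$ denotes a possibly empty product of $\ell_i$'s. For monomials $p,q$, the compression $P_0pxqP_0$ vanishes unless $p=\ell_I^*$ and $q=\ell_I$ for some $I$. In that case it is a composition of $\Psi_i$'s applied to $x$, and $\langle\Omega,pq\Omega\rangle=1$. Since $E_F\Psi_i=E_F$, equation \eqref{c2} follows by linearity and continuity.

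Finally, in the modular case with $\delta=1$ we have $c^*\Omega=\xi=c'\Omega$ and $c\Omega=\bar\xi=c'^*\Omega$. For $z\in N_1$ this gives
\[
\varphi(cz)=\langle c'\Omega,z\Omega\rangle=\langle\Omega,zc'^*\Omega\rangle=\varphi(zc),
\]
so $c$ is in the centralizer.
\end{proof}

\begin{proposition}
Let $\Theta:N\to N$ be a channel over $\mathbf F$, and let $0<t<1$ and $\varepsilon>0$. There are an extension $\mathbf M$ of $\mathbf N$ and a $G$-fixed unitary $u\in M$ commuting with $F$, such that
\begin{equation}
E_N(uxu^*)=t\Theta_\varepsilon(x)+(1-t)E_F(x)\qquad(x\in N).\label{unit}
\end{equation}
If $\Theta$ is modular and $t=1/4$, then $u$ can be taken in the centralizer of $\mathbf M$.
\end{proposition}

\begin{proof}
Apply Lemma 3.1 with $t(1+\delta)^2<1$. Put
\[
X=\sqrt t\,c,\qquad D=(1-XX^*)^{1/2},\qquad D'=(1-X^*X)^{1/2},
\]
and $\kappa=\varphi(X^*X)<1$. Let $\mathbf M$ be the free product over $\mathbf F$ of $\mathbf N_1$ and $F\bar\otimes L^\infty(\mathbb T)$, where $\mathbb T$ has Haar measure and the trivial action. The generator $w$ of $L^\infty(\mathbb T)$ is a $G$-fixed unitary which commutes with $F$ and lies in the centralizer. Using $XD'=DX$, define
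\[
u=D^{-1}(X+w)(1+X^*w)^{-1}D'=X+\sum_{k\ge0}(-1)^kDv_kD',
\]
where $v_k=(wX^*)^kw$. This element is invertible. Multiplying out shows that
\[
(X+w)^*D^{-2}(X+w)=(1+X^*w)^*D'^{-2}(1+X^*w),
\]
so $u$ is unitary. It is $G$-fixed and commutes with $F$.

We claim that for $y\in N_1$ the element $v_kyv_k^*$ is $\kappa^kE_F(y)$ plus a sum of reduced words which begin with $w$ and end with $w^*$. For $k=0$ this is the identity $wyw^*=E_F(y)+w(y-E_F(y))w^*$. For the inductive step, write $v_{k+1}=wX^*v_k$. The words remain reduced, because $E_F(X)=0$ by \eqref{c2}. To the remaining term $\kappa^kwX^*E_F(y)Xw^*$ we apply the case $k=0$, noting that $E_F(X^*E_F(y)X)=\kappa E_F(y)$. This proves the claim.

For $z\in\mathbb T$ there is a state preserving automorphism of $M$ which fixes $N_1$ and sends $w$ to $zw$. It multiplies $v_k$ by $z^{k+1}$. So the cross terms in $uxu^*$ are annihilated by $E_{N_1}$. By the claim and \eqref{c2},
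\begin{align*}
E_{N_1}(uxu^*)&=XxX^*+\sum_{k\ge0}\kappa^kD\,E_F(D'xD')\,D\\
&=XxX^*+D^2E_F(x).
\end{align*}
Applying $E_N$ and \eqref{c1} gives \eqref{unit}.

If $\Theta$ is modular, take $\delta=1$ and $c$ in the centralizer. We obtain unitaries $u_t$ in the centralizer of one system $\mathbf M$, for all $t<1/4$. Each term $Dv_kD'$ converges in norm as $t\uparrow1/4$, and
\[
\|Dv_kD'\|_\varphi\le\|v_k\|_\varphi=\kappa^{k/2}\le2^{-k}.
\]
Thus $u_t$ converges in $\|\cdot\|_\varphi$. Since $\varphi$ is a trace on the centralizer, the convergence is $*$-strong and the limit is unitary. It has the required properties.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}
Let $\Phi:B\to A$ be a channel over $\mathbf F$.

\textup{(a)} For $0<t<1$ and $\varepsilon>0$ there are an extension $\mathbf M$ of $\mathbf A$ and an imbedding $\pi:B\to M$ over $\mathbf F$ with $E_A\circ\pi=t\Phi_\varepsilon+(1-t)E_F$.

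\textup{(b)} There are an extension $\mathbf M$ of $\mathbf A$ and imbeddings $\pi_n:B\to M$ over $\mathbf F$ such that $\pi_n(b)\to\Phi(b)$ $\sigma$-weakly for every $b\in B$.

\textup{(c)} Suppose $\Phi$ is modular, and put $\Phi_0=\frac14\Phi+\frac34E_F$. There are an extension $\mathbf M$ of $\mathbf A$ and modular imbeddings $\pi_n:B\to M$ over $\mathbf F$ such that $E_A\circ\pi_n=\Phi_0$ for all $n$, and $\pi_n(b)\to\Phi_0(b)$ $\sigma$-weakly for every $b\in B$.
\end{theorem}

\begin{proof}
Apply Proposition 3.2 to $\mathbf N=\mathbf A*_{\mathbf F}\mathbf B$ and $\Theta=\Phi\circ E_B$, and put $\pi(b)=ubu^*$. This map is equivariant and is the identity on $F$. By \eqref{unit} it preserves the states. Since $\Theta_\varepsilon|_B=\Phi_\varepsilon$, part (a) follows. If $u$ is in the centralizer, then $\pi$ is modular.

For (b), take $\mathbf M_n$ and $\pi_n$ from (a), with $t_n\to1$ and $\varepsilon_n\to0$, and let $\mathbf M=*_{\mathbf A}\mathbf M_n$. The elements $\pi_n(b)-E_A\pi_n(b)$ are uniformly bounded, and their GNS vectors are pairwise orthogonal. They therefore tend to $0$ $\sigma$-weakly, while $E_A\pi_n(b)\to\Phi(b)$. For (c), argue in the same way with copies of the modular imbedding obtained for $t=1/4$.
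\end{proof}

The constant in (c) is best possible, already when $G$ and $\mathbf F$ are trivial. We write $\tau$ for normalized traces and $\|\cdot\|_2$ for their norms.

\begin{theorem}
Let $1/4<t\le1$. For some $n$ there is a unital trace preserving completely positive map $\Phi$ on $A=M_n(\mathbb C)$ such that $t\Phi+(1-t)\tau(\cdot)1$ is not of the form $E_A\circ\pi$, with $\pi$ a modular imbedding of $(A,\tau)$ into an extension of $(A,\tau)$.
\end{theorem}

\begin{proof}
(i) We first show that if $s_1,\dots,s_d$ is a standard free semicircular family, and $x_1,\dots,x_d$ lie in a tracial von Neumann algebra $Q$, then
\begin{equation}
\Big\|\sum_is_i\otimes x_i\Big\|\ge2\Big(\sum_i\|x_i\|_2^2\Big)^{1/2}.\label{low}
\end{equation}
Replacing $x_i$ by the $2\times2$ matrix with off-diagonal entries $x_i,x_i^*$ and zero diagonal, we may assume $x_i=x_i^*$. Write $s_i=\ell_i+\ell_i^*$ on the full Fock space, and put $Y=\sum\ell_i\otimes x_i$. The operators $zY+\bar zY^*$, $z\in\mathbb T$, are unitarily equivalent. So the left side of \eqref{low} is twice the numerical radius of $Y$, and is at least twice its spectral radius. Now $Y^{*k}Y^k=1\otimes\eta^k(1)$, where $\eta(q)=\sum x_iqx_i$ is self-adjoint on $L^2(Q)$. By Jensen's inequality,
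\[
\|Y^{2k}\|^2\ge\tau(\eta^{2k}(1))\ge\tau(\eta(1))^{2k}.
\]
This proves \eqref{low}.

(ii) Choose $d$ so that $\rho=\sqrt d+2$ satisfies $\rho^2<4td$. By \cite{HT} there are self-adjoint $s_{1,n},\dots,s_{d,n}\in M_n(\mathbb C)$ such that the trace and the norm of each polynomial in them converge to those of the same polynomial in $s_1,\dots,s_d$. Since $\|\sum s_i^2\|\le(\sqrt d+1)^2$, the matrices $h_n=1-\rho^{-2}\sum_is_{i,n}^2$ are bounded below by a positive constant for large $n$. Then
\[
\Phi_n(b)=\rho^{-2}\sum_is_{i,n}bs_{i,n}+\frac{\tau(h_nb)}{\tau(h_n)}h_n
\]
is unital, trace preserving and completely positive.

Suppose that $t\Phi_n+(1-t)\tau(\cdot)1$ has the stated form for all large $n$. Both copies of $M_n(\mathbb C)$ lie in the centralizer, so we may take the extension to be tracial. It is then $M_n(\mathbb C)\otimes Q_n$. Two unital copies of $M_n(\mathbb C)$ in a finite von Neumann algebra are unitarily conjugate. Hence there is a unitary $u_n$ with
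\[
t\Phi_n(b)+(1-t)\tau(b)1=(\mathrm{id}\otimes\tau)(u_n(b\otimes1)u_n^*).
\]
For $e\in M_n(\mathbb C)$ put $u_n[e]=(\tau\otimes\mathrm{id})((e^*\otimes1)u_n)$. Let $(e_r)$ be an orthonormal basis of $(M_n(\mathbb C),\tau)$. The maps $b\mapsto e_rbe_{r'}^*$ are linearly independent. Comparing coefficients shows that
\[
\|u_n[e]\|_2^2=\sum_j|\tau(e^*k_j)|^2
\]
whenever the map above is written as $\sum_jk_jbk_j^*$. For $0\le z\le1$, the map $b\mapsto\tau(zb)z$ has the Kraus operators $n^{-1}z^{1/2}e_rz^{1/2}$. These contribute at most $n^{-2}\|e\|_2^2$ to the sum. Therefore
\begin{equation}
\|u_n[e]\|_2^2=t\rho^{-2}\sum_i|\tau(e^*s_{i,n})|^2+O(n^{-2})\|e\|_2^2 .\label{gram}
\end{equation}

(iii) Pass to tracial ultraproducts along a free ultrafilter. The elements $s_i=(s_{i,n})_n$ form a free semicircular family. Let $W$ be the von Neumann algebra they generate, and $Q$ the ultraproduct of the $Q_n$. Then $W\bar\otimes Q$ lies in the ultraproduct of the algebras $M_n(\mathbb C)\otimes Q_n$. Let $X$ be the conditional expectation of $(u_n)_n$ onto it, so $\|X\|\le1$. For $e=(e_n)_n\in W$, pairing with elements of $Q$ shows that the slice $X[e]$ equals $(u_n[e_n])_n$. By \eqref{gram},
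\[
\|X[e]\|_2^2=t\rho^{-2}\sum_i|\tau(e^*s_i)|^2 .
\]
Hence $X=\sum s_i\otimes x_i$, where $x_i=X[s_i]$ and $\|x_i\|_2^2=t\rho^{-2}$. Now \eqref{low} gives $1\ge4td\rho^{-2}$, contradicting the choice of $d$.
\end{proof}

\section{Characteristic classes}

We now apply Theorem 3.3 to subsystems. The system $\mathbf F$ remains fixed, and $\mathcal C$ denotes a class of extensions of $\mathbf F$ which contains $\mathbf F$ and is closed under isomorphisms over $\mathbf F$. The following term comes from the classical theory; see \cite{KKLR}.

\begin{definition}
The class $\mathcal C$ is \emph{characteristic} if it satisfies two conditions.

(C1) An extension of $\mathbf F$ which is generated by a family of subsystems over $\mathbf F$, each in $\mathcal C$, is itself in $\mathcal C$.

(C2) A modular subsystem over $\mathbf F$ of a member of $\mathcal C$ is in $\mathcal C$.
\end{definition}

\begin{theorem}
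The following are equivalent.

\textup{(a)} The class $\mathcal C$ is characteristic.

\textup{(b)} Every extension $\mathbf A$ of $\mathbf F$ has a modular subsystem $\mathbf A^{\mathcal C}\in\mathcal C$ over $\mathbf F$ which contains the range of every channel over $\mathbf F$ from a member of $\mathcal C$ to $\mathbf A$.

In this case $\mathbf A^{\mathcal C}$ is the largest subsystem of $\mathbf A$ over $\mathbf F$ which lies in $\mathcal C$.
\end{theorem}

By Lemma 2.3, the range condition says that $\omega(a\otimes b')=\omega(E_{A^{\mathcal C}}(a)\otimes b')$ for every joining $\omega$ over $\mathbf F$ of $\mathbf A$ with a member of $\mathcal C$.

\begin{proof}
Assume (a). Let $A^{\mathcal C}$ be generated by all subsystems $\mathbf R$ over $\mathbf F$ which lie in $\mathcal C$. It is in $\mathcal C$ by (C1). Let $\psi$ be the state of such an $\mathbf R$. Both $\sigma^\mu$ and $\sigma^\psi$ restrict to $\sigma^\lambda$ on $F$, so $\sigma^\mu_s\circ\sigma^\psi_{-s}:R\to A$ is an imbedding over $\mathbf F$. Its range $\sigma_s^\mu(R)$ is therefore in $\mathcal C$. This shows that $\mathbf A^{\mathcal C}$ is modular.

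Let $\Phi:B\to A$ be a channel over $\mathbf F$ with $\mathbf B\in\mathcal C$. Take $\mathbf M$ and $\pi_n$ from Theorem 3.3(b). Each $\pi_n(B)$ lies in $M^{\mathcal C}$, so
\[
\Phi(B)\subset A\cap M^{\mathcal C}.
\]
Both $A$ and $M^{\mathcal C}$ are modular in $\mathbf M$, so their intersection is a modular subsystem of $\mathbf M^{\mathcal C}$. By (C2) it is in $\mathcal C$, and hence it is contained in $A^{\mathcal C}$. This proves (b).

Assume (b). Inclusions are channels, so $A^{\mathcal C}$ contains every subsystem over $\mathbf F$ which lies in $\mathcal C$. This gives (C1) and the last assertion. If $\mathbf A$ is a modular subsystem over $\mathbf F$ of $\mathbf B\in\mathcal C$, then $E_A:B\to A$ is a surjective channel over $\mathbf F$. So $A=A^{\mathcal C}$, which is (C2).
\end{proof}

Duvenhage's characterization now holds for every characteristic class.

\begin{theorem}
Let $\mathcal C$ be characteristic, let $\mathbf A$ be an extension of $\mathbf F$, and let $\mathbf R\in\mathcal C$ be a modular subsystem of $\mathbf A$ over $\mathbf F$. The following are equivalent.

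\textup{(a)} $R=A^{\mathcal C}$.

\textup{(b)} $\mathbf A$ is disjoint over $\mathbf R$ from every member of $\mathcal C$ which has $\mathbf R$ as a modular subsystem over $\mathbf F$.

\textup{(c)} $\mathbf A$ is disjoint over $\mathbf R$ from $\mathbf A^{\mathcal C}$.
\end{theorem}

\begin{proof}
A channel over $\mathbf R$ is a channel over $\mathbf F$, so (a) implies (b) by Theorem 4.2. Since $\mathbf R$ is a modular subsystem of $\mathbf A^{\mathcal C}$, (b) implies (c). If (c) holds, the inclusion $A^{\mathcal C}\to A$ has its range in $R$, which gives (a).
\end{proof}

For trivial $\mathbf F$ the identity systems form a characteristic class, and we recover \cite[Theorem 4.3]{D}. Theorem 3.3 also gives information about an arbitrary pair of systems. Part (b) below is the noncommutative form of the lemma in \cite{GTW, LPT}.

\begin{corollary}
Let $\mathbf A$ and $\mathbf B$ be extensions of $\mathbf F$.

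\textup{(a)} They are disjoint over $\mathbf F$ if and only if $E_A(\pi(B))=F$ for every imbedding $\pi$ over $\mathbf F$ of $\mathbf B$ into an extension of $\mathbf A$.

\textup{(b)} If they are not disjoint over $\mathbf F$, then some modular subsystem of $\mathbf A$ strictly containing $F$ is also a modular subsystem of a system generated by countably many copies of $\mathbf B$ over $\mathbf F$.
\end{corollary}

\begin{proof}
In (a), necessity holds because $E_A\circ\pi$ is a channel over $\mathbf F$, and sufficiency follows from Theorem 3.3(b). For (b), apply that theorem to a channel with $\Phi(B)\not\subset F$. The ranges of the imbeddings $\sigma^\varphi_s\circ\pi_n\circ\sigma^\nu_{-s}$, with $s\in\mathbb Q$ and $n\ge1$, generate a modular subsystem $\mathbf R$ of $\mathbf M$. Then $A\cap R$ contains $\Phi(B)$ and is modular in both $\mathbf A$ and $\mathbf R$.
\end{proof}

All results of this section have versions for the modular joinings of \cite{BCM}. One requires the channels, the imbeddings and the subsystems in (C1) to be modular, and uses Theorem 3.3(c) in place of 3.3(b). The proofs are unchanged, since $\Phi(B)$ and $\Phi_0(B)$ span the same space together with $F$.

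\section{Compact subsystems}

In this section we specialize to compactness, over an arbitrary base and for arbitrary states. For this class condition (b) of Theorem 4.2 can be checked directly.

\begin{definition}
Let $\mathbf A$ be an extension of $\mathbf F$. A subset of $A$ is \emph{$F$-precompact} if for each $\varepsilon>0$ there are $y_1,\dots,y_m\in A$ such that each of its elements is within $\varepsilon$ of $y_1(F)_1+\dots+y_m(F)_1$ in the norm $\|\cdot\|_\mu$. Let $A^p$ be the set of $x\in A$ for which
\[
\{f\alpha_g(x):f\in(F)_1,\ g\in G\}
\]
is $F$-precompact, and put $A^K=A^p\cap(A^p)^*$. The extension is \emph{compact} if $A^K=A$.
\end{definition}

For $F=\mathbb C$ this is compactness as in \cite{D}. If $F$ is central, the factor $f$ is redundant. In general it is a condition of quasi-regularity type, added to the relative almost periodicity of \cite{CD, JS}. Proposition 6.5(a) shows that it cannot be omitted.

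\begin{proposition}
The set $A^K$ is a modular subsystem of $\mathbf A$ over $\mathbf F$, and is a compact extension of $\mathbf F$. Every channel $\Phi:B\to A$ over $\mathbf F$ maps $B^K$ into $A^K$.
\end{proposition}

\begin{proof}
A channel is equivariant, $F$-bimodular and contractive for the GNS norms. It therefore maps $B^p$ into $A^p$, and $B^K$ into $A^K$.

The set $A^p$ is a linear space containing $F$, and is invariant under $\alpha$ and $\sigma^\mu$. It is closed in $A$ for $\|\cdot\|_\mu$, and hence $\sigma$-weakly closed. By Gaussian averaging, the elements of $A^p$ which are entire for $\sigma^\mu$ are $\|\cdot\|_\mu$-dense in $A^p$.

Let $x,y\in A^p$ with $y$ entire, and put $C=\|\sigma^\mu_{i/2}(y)\|$. Then $\|z\alpha_g(y)\|_\mu\le C\|z\|_\mu$ for all $z$ and $g$. Choose elements $x_i$ for $x$ and $\varepsilon$ as in Definition 5.1, and then elements $y_j$ for $y$ and $\varepsilon'$. Given $f$ and $g$, approximate $f\alpha_g(x)$ by $\sum_i x_if_i$, and each $f_i\alpha_g(y)$ by $\sum_jy_jf_{ij}$. This gives
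\[
\Big\|f\alpha_g(xy)-\sum_{i,j}x_iy_jf_{ij}\Big\|_\mu\le C\varepsilon+\varepsilon'\sum_i\|x_i\| .
\]
So $xy\in A^p$. By density the same holds for all $y\in A^p$. Thus $A^K$ is a von Neumann algebra, invariant under $\alpha$ and $\sigma^\mu$. The first part of the proof, applied to the channel $E_{A^K}:A\to A^K$, shows that it is a compact extension.
\end{proof}

Theorems 4.2 and 4.3 now give the following.

\begin{theorem}
For any $G$ and $\mathbf F$, the compact extensions of $\mathbf F$ form a characteristic class, and the largest one in $\mathbf A$ is $\mathbf A^K$. Let $\mathbf R$ be a modular subsystem of $\mathbf A$ which is a compact extension of $\mathbf F$. Then $R=A^K$ if and only if $\mathbf A$ is disjoint over $\mathbf R$ from $\mathbf A^K$. This holds if and only if $\mathbf A$ is disjoint over $\mathbf R$ from every compact extension of $\mathbf F$ which has $\mathbf R$ as a modular subsystem over $\mathbf F$.
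\end{theorem}

For trivial $\mathbf F$ this is \cite[Theorem 5.6]{D} without commutativity of $G$, and the theorem of \cite{BCM2} without ergodicity.

In that case $A^K$ has a familiar description (compare \cite{BGKS}). Let $H^c\subset H_\mu$ be the closed subspace of vectors with totally bounded orbits. It is invariant under $J$ and under all bounded operators commuting with the $U_g$, so it reduces $\Delta$. Since $a^*\Omega=J\Delta^{1/2}a\Omega$, we get
\[
A^K=A^p=\{a\in A:a\Omega\in H^c\}.
\]
The projection onto $H^c$ lies in the weak closure of $\{U_g:g\in G\}$ by \cite{dLG}. As $(A)_1$ is weakly compact, this projection maps $A\Omega$ into itself, and so $\overline{A^K\Omega}=H^c$. Hence $A^K=\mathbb C$ exactly when $\mathbf A$ is \emph{weakly mixing}, meaning that $H^c=\mathbb C\Omega$.

\section{Distality and weak mixing}

Classically the distal systems form a characteristic class, and they are disjoint from the weakly mixing systems. In this final section we show that the second statement remains true and the first does not. We use the weaker form of relative compactness, which makes the class of distal systems larger.

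\begin{definition}
An extension of $\mathbf F$ is \emph{almost periodic} if the orbit of each of its elements is $F$-precompact. It is \emph{weakly mixing relative to} $\mathbf F$ if no element outside $F$ has an $F$-precompact orbit. An extension $\mathbf B$ is \emph{distal} if there is an increasing transfinite chain of modular subsystems $\mathbf B_\iota$ from $\mathbf F$ to $\mathbf B$, in which $\mathbf B_{\iota+1}$ is almost periodic over $\mathbf B_\iota$ and each limit term is generated by its predecessors. A \emph{distal system} is a distal extension of the trivial system.
\end{definition}

For traces, the almost periodic extensions are the compact extensions of \cite{CD, JS}, and Popa's weakly mixing extensions \cite{P} are weakly mixing in the above sense.

\begin{theorem}
Let $\mathbf A$ be weakly mixing relative to $\mathbf F$. Assume that $\mathbf F$ is trivial or that $\mu$ is a trace. Then $\mathbf A$ is disjoint over $\mathbf F$ from every distal extension $\mathbf B$ of $\mathbf F$.
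\end{theorem}

\begin{proof}
Let $\Phi:B\to A$ be a channel over $\mathbf F$, with correspondence $(K,\xi)$. We prove $\Phi(B_\iota)\subset F$ by induction. Limit steps follow from normality. Suppose the inclusion holds for $R=B_\iota$, so that $\Phi|_R=E_F$.

Fix $y\in B$ and $\delta>0$. Choose a finite sum $\sum r_j\xi a_j$, with $r_j\in R$ and $a_j\in A$, within $\delta$ of the projection of $y^*\xi$ onto the closed span of $R\xi A$. For $r\in(R)_1$ and $a\in A$ we have $\|r\xi a\|\le\|\Omega a\|$ and
\begin{align*}
\langle y^*\xi,r\xi a\rangle&=\langle\Phi(yr)^*\Omega,\Omega a\rangle,\\
\langle r_j\xi a_j,r\xi a\rangle&=\langle E_F(r^*r_j)\Omega a_j,\Omega a\rangle .
\end{align*}
Consequently
\begin{equation}
\Big\|\Phi(yr)^*\Omega-\sum_jE_F(r^*r_j)\Omega a_j\Big\|\le\delta\qquad(r\in(R)_1).\label{hs}
\end{equation}
Now let $x\in B_{\iota+1}$. For each $\varepsilon>0$, the orbit of $\Phi(x)$ lies within $\varepsilon$ of a finite sum of sets of the form $\Phi(y(R)_1)$, in the norm $\|\cdot\|_\mu$.

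If $\mu$ is a trace, taking adjoints in \eqref{hs} shows that each of these sets is $F$-precompact. Hence so is the orbit of $\Phi(x)$, and $\Phi(x)\in F$.

If $F=\mathbb C$, then \eqref{hs} shows that $\Phi(y(R)_1)^*\Omega$ is totally bounded. The operator $Z=\Delta^{1/2}(1+\Delta)^{-1/2}$ is an injective contraction commuting with the $U_g$, and $Za\Omega=(1+\Delta)^{-1/2}Ja^*\Omega$. Thus each set $Z\Phi(y(R)_1)\Omega$ is totally bounded, and so $Z\Phi(x)\Omega\in H^c$. As $H^c$ reduces $Z$, it follows that $\Phi(x)\Omega\in H^c$. Again $\Phi(x)\in F$.
\end{proof}

Since $\mathbf A^K$ is distal and its inclusion in $\mathbf A$ is a channel, we obtain an extension of \cite[Corollary 5.7]{D} and \cite[Theorem 6.15]{BCM}.

\begin{corollary}
For any group $G$, a system is weakly mixing if and only if it is disjoint from all compact systems, if and only if it is disjoint from all distal systems.
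\end{corollary}

We next show that Theorem 5.3 does not extend even one step further up the distal tower. The last part of the proof is a free analogue of the classical device of spanning a system by Bernoulli factors; compare \cite{ST, KKLR}.

\begin{theorem}
Let $G=\mathbb Z$, let $\mathbf F$ be trivial, and let $\mathbf B$ be the distal system given by $(x,y)\mapsto(x+\theta,y+x)$ on $\mathbb R^2/\mathbb Z^2$, with $\theta$ irrational. Then $\mathbf B*\mathbf B$ has no largest distal subsystem. Moreover, the only characteristic class containing $\mathbf B$ is the class of all systems.
\end{theorem}

\begin{proof}
The unitary $b=e^{2\pi iy}$ has mean zero, and its translates are pairwise orthogonal. Let $b_n$ and $b_n'$ be these translates in the two free copies of $B$, and put $u_n=b_nb_n'$. Expand a nontrivial reduced group word in the $u_n$. Letters from the same copy of $B$ meet only in pairs $b_m^*b_n$ or $b_m'b_n'^*$ with $m\ne n$, and these have mean zero. So the word has trace zero. The $u_n$ therefore generate a copy $\mathbf S$ of the shift on the von Neumann algebra of the free group with generators indexed by $\mathbb Z$.

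The system $\mathbf S$ is weakly mixing, and $E_S$ is a nontrivial channel onto it. By Corollary 6.3, $\mathbf B*\mathbf B$ is not distal. As it is generated by two distal subsystems, it has no largest one.

Let $\mathcal C$ be characteristic with $\mathbf B\in\mathcal C$. Then $\mathbf S\in\mathcal C$ by (C1) and (C2). Let $\mathbf A$ be any system and $v\in A$ a unitary. In $\mathbf A*\mathbf S$, consider a nontrivial reduced group word in the unitaries $u_n\alpha_n(v)$. Write each factor from $A$ as a scalar plus an element of mean zero, and expand. In every term, the letters $u_n^{\pm1}$ which become adjacent form nontrivial reduced group words. So every term is a multiple of a reduced word of the free product, and has mean zero. Hence the $u_n\alpha_n(v)$ generate a subsystem isomorphic to $\mathbf S$. As $v$ varies, including $v=1$, these subsystems generate $A*S$. Thus $\mathbf A*\mathbf S\in\mathcal C$ by (C1), and $\mathbf A\in\mathcal C$ by (C2).
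\end{proof}

By Theorem 4.2, no proper class containing this skew product has property 4.2(b), however distality is defined.

We end with two tracial examples concerning almost periodic extensions. That relatively almost periodic elements need not form an algebra was observed in \cite{AET}; see \cite{JS, BCCMSW} for the consequences in structure theory. The examples show the effect on disjointness.

\begin{proposition}
Let $G=\mathbb Z$.

\textup{(a)} For some $\mathbf F$, the almost periodic extensions of $\mathbf F$ do not form a characteristic class.

\textup{(b)} For some $\mathbf F$, there is an extension which is disjoint over $\mathbf F$ from every almost periodic extension, but which has a fixed element outside $F$. In particular it is not weakly mixing relative to $\mathbf F$.
\end{proposition}

\begin{proof}
Let $\alpha$ be an automorphism of a group $\Gamma$ which preserves a subgroup $\Lambda$, and let $F=L(\Lambda)\subset L(\Gamma)$. Suppose $z\in L(\Gamma)$ has an $F$-precompact orbit, and the cosets $\alpha^n(k)\Lambda$ are pairwise distinct. We claim that the Fourier coefficients of $z$ vanish on $k\Lambda$. The projections $p_n$ onto $\ell^2(\alpha^n(k)\Lambda)$ commute with the right action of $F$ and tend strongly to $0$. So they tend to $0$ uniformly on $F$-precompact sets. Since $\|p_n\alpha^n(z)\Omega\|=\|p_0z\Omega\|$, the claim follows.

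(a) Let $\Gamma=\mathbb Z^2*\mathbb Z$, with $x,y$ a basis of $\mathbb Z^2$ and $k$ a generator of $\mathbb Z$. Let $\Lambda=\langle x\rangle$, and let $\alpha$ fix $x$ and $k$ and send $y$ to $yx$. The extensions $L(\langle x,y\rangle)$ and $L(\langle x,k\rangle)$ are almost periodic, and they generate $L(\Gamma)$. But the cosets $\alpha^n(yk)\Lambda=yx^nk\Lambda$ are distinct, so the orbit of $yk$ is not $F$-precompact. Thus (C1) fails.

(b) Let $\Lambda$ be free on $(a_n)_{n\in\mathbb Z}$, and let $\Gamma=\Lambda*\langle k\rangle$ with $k$ of infinite order. Let $\alpha$ shift the $a_n$ and fix $k$. By the claim, an element with an $F$-precompact orbit is supported on $\Lambda$ and on words beginning with a nonzero power of $k$. Let $\Phi$ be a channel over $\mathbf F$ from an almost periodic extension to $L(\Gamma)$. Both $\Phi(b)$ and $a_0\Phi(b)=\Phi(a_0b)$ have $F$-precompact orbits. This is possible only if $\Phi(b)$ is supported on $\Lambda$. So $\Phi(b)\in F$, although $k\notin F$ is fixed.
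\end{proof}

Part (b) shows that the converse of Theorem 6.2 fails over a nontrivial base, and that the characterization of relative weak mixing in \cite{JS} is false without quasi-regularity. Theorem 5.3, with $\mathbf R=\mathbf F$, is a replacement which needs no hypothesis: $\mathbf A$ is disjoint over $\mathbf F$ from all compact extensions exactly when $A^K=F$. We have not obtained an intrinsic description of the extensions which are disjoint from all almost periodic ones.

\end{document}
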